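\documentclass[12pt,amssymb]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Classification of the Canonical Realizations of Doubly Special Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical realizations of Doubly Special Relativity that have been proposed in position space are known to coincide. All of them assume that the Lorentz transformations leave the spacetime origin fixed. In this paper that assumption is dropped, and the smooth canonical realizations are classified for any number of particles with timelike, null or vanishing momenta. Below the invariant scale, the realization is unique up to a momentum dependent translation. In theories with bounded energy and momentum whose transformations extend smoothly to the invariant scale, uniqueness always fails once that scale is included. If the scale is nondegenerate, as in the theory of Magueijo and Smolin, the realizations are labeled by exactly one real parameter per particle. These parameters are values of the boost generator, and the generalized uncertainty principle does not determine them. Examples show that neither the nondegeneracy condition nor the exclusion of spacelike momenta can be removed.
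\end{abstract}

\maketitle

\section{Introduction}

Several approaches to quantum gravity point to a length or an energy, of Planck order, beyond which the usual description of spacetime is no longer reliable \cite{Garay}. Doubly Special Relativity (DSR) reconciles such a scale with the equivalence of inertial observers by letting the Lorentz group act nonlinearly on the energy-momentum \cite{AC,MS}. The action is conveniently described by a map $U$ to auxiliary variables that transform linearly \cite{JV}.

This information does not say how positions transform. If the spacetime coordinates commute, a natural requirement is that the Lorentz transformations be canonical. Prescriptions of this kind were given by Mignemi \cite{Mignemi}, Hinterleitner \cite{Hint}, Gal\'an and Mena Marug\'an \cite{GM04}, Cort\'es and Gamboa \cite{CG}, and Hossenfelder \cite{Hoss}. Gal\'an and Mena Marug\'an then proved that all of them lead to the same transformation law \cite{GM}. Garc\'{\i}a obtained the corresponding generators from special relativity by a canonical point transformation \cite{Garcia}, and Heuson made a further comparison of commuting coordinates \cite{Heuson}. Related changes of variables, written as power series, connect different realizations of $\kappa$-Minkowski spacetime \cite{KM}. More recently, Shabir, Marino and Faizal showed that the one-particle representation transported by $U$ to a deformed mass shell is unitarily equivalent to Wigner's \cite{SMF}.

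These works relate realizations that are given in advance, and they leave open whether others exist. The argument of Ref.~\cite{GM} concerns one particle and assumes that the origin of coordinates is invariant for every value of the momentum. When positions transform in a momentum dependent way, this assumption is an additional physical hypothesis. Moreover, $U$ is singular at the invariant scale, even in theories where the Lorentz transformations are regular there. An equivalence built from $U$ therefore says nothing about that regime.

We will determine all the smooth canonical realizations for $N$ particles in four dimensions. Two realizations are called equivalent if they are related by a smooth canonical transformation that leaves the momenta unchanged. With the definitions of Secs.~II and III, the results are the following.

\begin{itemize}
\item[(A)] \emph{Below the invariant scale, for any DSR theory and any $N$, every canonical realization is equivalent to that of Ref.~\cite{GM}.}
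\item[(B)] \emph{For any bounded theory, with the invariant scale included, there is an $N$-parameter family of mutually inequivalent canonical realizations.}
\item[(C)] \emph{If the bounded theory is nondegenerate, every canonical realization is equivalent to exactly one member of this family.}
\end{itemize}

Massless, collinear and vanishing momenta are allowed throughout, and the generators may couple the particles in an arbitrary smooth way. Most of the work consists in controlling these configurations. To our knowledge, the classification is new.

Some of our tools are classical. The reduction to Lie algebra cohomology is the one used for algebras of first order differential operators \cite{GKO}. The treatment of Taylor series by Whitehead's lemma goes back to Refs.~\cite{Hermann,GS}, and integration along a contracting flow to Sternberg \cite{Sternberg}. The term that appears in (B) is the usual divergence cocycle. On a single celestial sphere it is the multiplier of the principal series, and the cohomology of such a homogeneous space is well understood \cite{Guichardet}. Products of spheres have been studied with measurable coefficients \cite{Pieters,Monod}, for which collinear configurations play no role.

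In Sec.~II we specify the theories under study, and in Sec.~III we find the general form of a canonical realization. Section IV contains the proof of (A), and Sec.~V those of (B) and (C). In Sec.~VI we give explicit examples, discuss the modified commutators and test our hypotheses. We conclude in Sec.~VII.

\section{DSR in Momentum Space}

Let $P_a=(-E,\vec p)$ be the physical energy-momentum and $\Pi_a=(-\epsilon,\vec\Pi)$ the auxiliary one, which ranges over the closed forward cone $V=\{\epsilon\geq|\vec\Pi|\}$. A DSR theory is given by a diffeomorphism $U^{-1}$ of $V$ onto a region $\mathcal D$ of physical momenta. It commutes with rotations and fixes the origin.

We identify each element $Y$ of the Lorentz algebra with the vector field that it induces on momentum space. The boost $K_\xi$ along a unit vector $\xi$ is normalized by $K_\xi\epsilon=\xi\cdot\vec\Pi$ and $K_\xi\vec\Pi=\epsilon\,\xi$. Its flow is denoted by $a_t$.

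We call \emph{interior} the points with timelike $\Pi$. A function is \emph{smooth} on a region if it is infinitely differentiable at the interior points and all its derivatives extend continuously to the region.

A theory is \emph{bounded} if the closure $\mathcal C$ of $\mathcal D$ is compact, the generators are smooth on $\mathcal C$, and the set of interior points is quasiconvex. The last condition means that any two of its points are joined within it by a path whose length is at most a fixed multiple of their distance. Bounded theories are of the DSR2 type in the terminology of Ref.~\cite{GM}, with a bound independent of the mass. Passing from $\mathcal D$ to $\mathcal C$ is what we mean by including the invariant scale.

Quasiconvexity is inherited by products, and it has two consequences:
\begin{itemize}
\item[(W1)] If the derivatives of order $\ell+1$ of a function are bounded near a boundary point, those of order $\ell$ are Lipschitz and extend continuously there.
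\item[(W2)] A smooth function is locally the restriction of a smooth function on the ambient space. This is Whitney's theorem \cite{Whitney}.
\end{itemize}
Both properties also hold for $V$, which is convex. By (W2) we can extend the generators beyond $\mathcal C$. Their flows preserve $\mathcal D$ and hence its closure, so the Lorentz group acts smoothly on $\mathcal C$. Since $U$ is continuous, a neighborhood of the origin in $\mathcal C$ lies in $\mathcal D$.

A bounded theory is \emph{nondegenerate} if there are constants $E_*,p_*>0$ such that the points $P_\xi\in\mathcal C$ with $E=E_*$ and $\vec p=p_*\xi$ satisfy two conditions:
\begin{itemize}
\item[(N1)] $K_\xi$ vanishes at $P_\xi$, and all the eigenvalues of its Jacobian matrix there have negative real part.
\item[(N2)] Every nonzero point of $\mathcal C$ tends to $P_\xi$ under the flow of $K_\xi$, for all but finitely many directions $\xi$.
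\end{itemize}
Thus, large boosts drive every nonzero momentum to one invariant scale, and they do so exponentially fast in the rapidity.

A large class of examples is obtained from any smooth function $\theta$ on $[0,E_*]$ with $\theta(0)=1$, $\theta(E_*)=0$ and $\theta>0$ in between. Define $P_a=\Pi_a\,g(\epsilon)/\epsilon$, where $\epsilon g'=g\,\theta(g)$, $g(0)=0$ and $g'(0)=1$. Then $\mathcal C=\{|\vec p|\leq E\leq E_*\}$ is convex, and
\begin{equation}\label{family}
K_\xi E=\theta(E)\,\xi\cdot\vec p,\qquad
K_\xi\vec p=E\,\xi+\frac{\theta(E)-1}{E}\,(\xi\cdot\vec p)\,\vec p .
\end{equation}
These fields are smooth, so the theory is bounded. In terms of $\vec v=\vec p/E$ one has
\[
K_\xi\vec v=\xi-(\xi\cdot\vec v)\vec v,\qquad K_\xi E=E\,\theta(E)\,\xi\cdot\vec v .
\]
Every nonzero point with $\vec v\neq-\xi$ therefore tends to $P_\xi$, with $p_*=E_*$. The eigenvalues at $P_\xi$ are $-1$, $-1$, $-2$ and $E_*\theta'(E_*)$. Hence the theory is nondegenerate exactly when $\theta'(E_*)\neq0$.

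The theory of Magueijo and Smolin \cite{MS} has $\theta=1-\lambda E$, with $\lambda=1/E_*$. Its generalizations in Ref.~\cite{Heuson} with $\theta=1-(\lambda E)^k$, $k=2,3,\ldots$, are nondegenerate as well.

\section{General Canonical Implementation in Position Space}

Consider $N$ particles, labeled by $n$, each with its own DSR theory. The momentum space $X$ is either $\mathcal D_1\times\cdots\times\mathcal D_N$ or $\mathcal C_1\times\cdots\times\mathcal C_N$. A generator $Y=\sum_nY_n$ acts on all the factors at once. We collect the momenta in $P_A$ and the positions in $x^A\in\mathbb R^{4N}$, with $\{x^A,P_B\}=\delta^A_B$.

A \emph{canonical realization} is a family of smooth functions $J_Y$ on phase space, linear in $Y$, such that
\begin{equation}\label{def}
\{J_Y,P_A\}=Y_A(P),\qquad \{J_Y,J_Z\}=J_{[Y,Z]} .
\end{equation}
Any smooth action by canonical transformations that reproduces the DSR action on the momenta has such generators. Indeed, every $Y$ is a sum of commutators, the commutator of two canonical vector fields is Hamiltonian, and central terms can be removed by Whitehead's second lemma.

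The first condition in Eq.~(\ref{def}) gives
\begin{equation}\label{J}
J_Y=x^AY_A(P)+c_Y(P),
\end{equation}
and the second becomes the cocycle identity
\begin{equation}\label{cocycle}
c_{[Y,Z]}=Yc_Z-Zc_Y .
\end{equation}
The origin $x=0$ is invariant for all momenta only if every $c_Y$ is constant. By Eq.~(\ref{cocycle}), the constants then vanish. So $c=0$ is the realization of Ref.~\cite{GM}, which we call \emph{homogeneous}.

A canonical transformation that fixes the momenta has the form $x^A\to x^A+\alpha^A(P)$, with $\alpha^AdP_A$ closed. The interior of $X$ is simply connected, so $\alpha^A=\partial\phi/\partial P_A$, and $\phi$ is smooth on $X$ by (W1). The effect on the generators is
\begin{equation}\label{cob}
c_Y\to c_Y+Y\phi .
\end{equation}
We call a cocycle \emph{trivial} if $c_Y=Y\phi$ with $\phi$ smooth on $X$. The problem is to find all cocycles modulo the trivial ones. Note that the value of $c_Y$ at a zero of $Y$ is the same for equivalent realizations.

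For fixed $P$, Eq.~(\ref{cocycle}) states that a one-form on the simply connected group $SL(2,\mathbb C)$ is closed. Its primitive is a smooth function $c(\Lambda,P)$ with
\begin{equation}\label{group}
c(\Lambda'\Lambda,P)=c(\Lambda',\Lambda P)+c(\Lambda,P),\qquad
c(e^{tY},P)=\int_0^tc_Y(e^{t'Y}P)\,dt' .
\end{equation}
Here $\Lambda P$ denotes the DSR action. The finite transformation of the positions is
\begin{equation}\label{finite}
x'^A=\frac{\partial P_B}{\partial P'_A}\left(x^B-\frac{\partial c(\Lambda,P)}{\partial P_B}\right),\qquad P'=\Lambda P .
\end{equation}
For $c=0$ this is Mignemi's law \cite{Mignemi}.

Rotations are easily dealt with. Let $\phi(P)=-\int c(k,P)\,dk$, with the normalized Haar measure of $SU(2)$. Equation (\ref{group}) gives $\phi(kP)-\phi(P)=c(k,P)$. After subtracting $Y\phi$ from $c_Y$, we may thus assume that
\begin{equation}\label{rot}
c(k,P)=0\qquad\mbox{for all }k\in SU(2).
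\end{equation}
It then follows that $c(k\Lambda,P)=c(\Lambda,P)=c(k\Lambda k^{-1},kP)$.

\section{Uniqueness Below the Invariant Scale}

To prove (A) we use auxiliary momenta, so that $X=V^N$ and the action is linear.

Each homogeneous term in the Taylor series of $c$ at the origin is a cocycle with values in a finite dimensional space of polynomials. By Whitehead's first lemma, it equals $Y\phi_\ell$ for a polynomial $\phi_\ell$ of the same degree. By Borel's lemma, there is a smooth function with Taylor series $\sum_\ell\phi_\ell$. Subtracting the corresponding trivial cocycle makes $c$ \emph{flat}, in the sense that all its derivatives vanish at the origin. The average over rotations preserves flatness, so we can also impose Eq.~(\ref{rot}).

At an interior point the total auxiliary momentum is timelike. Let $M$ be its mass, $\mathcal E$ its energy and $B(\Pi)$ the pure boost that brings it to rest. Define
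\begin{equation}\label{cm}
\phi(\Pi)=-c(B(\Pi),\Pi).
\end{equation}
For every $\Lambda$, the transformations $B(\Lambda\Pi)\Lambda$ and $B(\Pi)$ differ by a rotation on the left. Equations (\ref{group}) and (\ref{rot}) then give $\phi(\Lambda\Pi)-\phi(\Pi)=c(\Lambda,\Pi)$. Hence $c_Y=Y\phi$ in the interior.

The boost $B$ is singular as $M\to0$, and we must show that $\phi$ is nevertheless smooth. We will bound all its derivatives on the region $\mathcal E\leq\mathcal E_0$, for arbitrary $\mathcal E_0$. Note that the Euclidean norm of a configuration is at most $\sqrt2\,\mathcal E$.

At a configuration whose total momentum is at rest, the derivatives of $B$ of order $\ell$ are $O(M^{-\ell})$, because $B$ is homogeneous of degree zero. Since $c$ is flat, Eq.~(\ref{cm}) shows that $|\partial^\ell\phi|=O(M^r)$ at such configurations, for all $\ell$ and $r$.

For a general interior point, write $B(\Pi)=a_\tau$, where $a_t$ is the flow of a boost $K$ and $\tau\geq0$. With this $K$ and $\tau$ held fixed, the identity
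\begin{equation}\label{flow}
\phi=\phi\circ a_\tau-\int_0^\tau c_K\circ a_t\,dt
\end{equation}
holds throughout the interior. Differentiating it at $\Pi$, we get
\begin{equation}\label{est}
|\partial^\ell\phi(\Pi)|\leq e^{\ell\tau}|\partial^\ell\phi(a_\tau\Pi)|+\int_0^\tau e^{\ell t}\,|\partial^\ell c_K(a_t\Pi)|\,dt .
\end{equation}
The total energy of $a_t\Pi$ is $M\cosh(\tau-t)\leq2\mathcal Ee^{-t}$. In particular, $M\leq2\mathcal Ee^{-\tau}$. Using flatness with $r=\ell+1$, the first term in Eq.~(\ref{est}) is $O(e^{-\tau})$ and the integrand is $O(e^{-t})$, uniformly for $\mathcal E\leq\mathcal E_0$.

All the derivatives of $\phi$ are thus locally bounded, and $\phi$ is smooth on $V^N$ by (W1). This proves (A).

\section{Realizations at the Invariant Scale}

From now on the theories are bounded and $X=\mathcal C_1\times\cdots\times\mathcal C_N$.

\subsection{Inequivalent realizations}

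Let ${\rm div}\,Y_n$ be the divergence of $Y_n$ with respect to the measure $d^4P_n$. It is smooth on $\mathcal C_n$, satisfies Eq.~(\ref{cocycle}) and vanishes for rotations. It also vanishes at $P_n=0$, where the linear part of $Y_n$ is traceless. For any real constants $\sigma_n$ we obtain a canonical realization,
\begin{equation}\label{anom}
J_Y=x^AY_A(P)+\sum_{n=1}^N\sigma_n\,{\rm div}\,Y_n .
\end{equation}
Since $d^4\Pi_n$ is invariant, ${\rm div}\,Y_n=Y_n\ln|\det(\partial P_n/\partial\Pi_n)|$ on $\mathcal D_n$, in agreement with (A).

Suppose that two of these realizations are equivalent on $X$ and have different values of $\sigma_n$. Setting all the other momenta to zero, we find a smooth function $\psi$ on $\mathcal C_n$ with ${\rm div}\,Y_n=Y_n\psi$. The measure $e^{-\psi}d^4P_n$ is then Lorentz invariant, and it is finite because $\mathcal C_n$ is compact.

On the interior, however, an invariant measure with positive smooth density has the form $F(\mu)\,d^4\Pi_n$, where $\mu$ is the auxiliary mass and $F>0$. Such a measure is infinite, since every mass shell has infinite invariant volume. This contradiction proves (B).

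\subsection{Parameters of a general realization}

In the rest of this section the theories are also nondegenerate, and $c$ is an arbitrary cocycle satisfying Eq.~(\ref{rot}). We first extract $N$ numbers from $c$. We then show that $c$ is trivial if they vanish, first for nonzero momenta and finally on all of $X$.

Fix $\xi$, and let $(y^1,y^2)$ be stereographic coordinates on the celestial sphere that vanish at $\xi$. We use the basis of the Lorentz algebra that acts on this sphere as
\begin{equation}\label{basis}
K=-y^j\partial_j,\quad R=y^1\partial_2-y^2\partial_1,\quad T_j=\partial_j,\quad S_j=2y^jy^k\partial_k-|y|^2\partial_j ,
\end{equation}
with $j,k=1,2$. Here $K=K_\xi$, $R$ is the rotation about $\xi$, and the $S_j$ are the null rotations that fix the null vectors along $\xi$. We will need the relations
\begin{equation}\label{comm}
[K,R]=0,\quad[K,T_j]=T_j,\quad[K,S_j]=-S_j,\quad[T_1,S_1]=-2K,
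\end{equation}
together with $[R,S_1]=-S_2$ and $[R,S_2]=S_1$.

For each particle, $K$ and $R$ vanish at $P_\xi$. By Eq.~(\ref{comm}), a nonzero value of $S_j$ there would be an eigenvector of the Jacobian of $K$ with eigenvalue $+1$. This is excluded by (N1), so $S_j$ vanishes as well.

The point $P_\xi$ is thus fixed by the stabilizer of the direction $\xi$. The sphere $\Sigma_n=\{E=E_*,\,|\vec p|=p_*\}$ of particle $n$ is therefore an orbit, on which the generators take the form (\ref{basis}) in coordinates $y_n$.

Let $O$ be the configuration with all the particles at their points $P_\xi$. Let $O_n(y)$ be obtained from it by moving particle $n$ to the point $y\neq0$ of $\Sigma_n$. Consider the generator
\[
Y=R+\frac{y^1S_2-y^2S_1}{|y|^2}.
\]
In the complex coordinate $z$ on the sphere, with $z_0=y^1+iy^2$, it reads $iz(1-z/z_0)\partial_z$. It is conjugate to $R$ and fixes $O_n(y)$.

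By Eq.~(\ref{group}), $c(e^{tY},O_n(y))=t\,c_Y(O_n(y))$. The left-hand side is periodic in $t$, so $c_Y(O_n(y))=0$. Since $c_R=0$, the vector $(c_{S_1},c_{S_2})$ at $O_n(y)$ is parallel to $y$ for every $y$. Its constant term in $y$ must then vanish, and its linear term must be a multiple of the identity. We can therefore define numbers $s_n$ by
\begin{equation}\label{sn}
c_{S_j}(O_n(y))=-2s_n\,y^j+O(|y|^2).
\end{equation}
At $O$ we have $S_1=0$ and $T_1=\sum_n\partial/\partial y_n^1$. The cocycle identity for $T_1$ and $S_1$ then gives
\begin{equation}\label{sum}
c_K(O)=\sum_ns_n .
\end{equation}

Let $\Delta_n<0$ be the value of ${\rm div}\,K_n$ at $P_\xi$. The cocycle ${\rm div}\,Y_n/\Delta_n$ depends only on particle $n$. By Eq.~(\ref{sum}), it has $s_n=1$ and all the other parameters equal to zero.

Subtracting $\sum_ns_n\,{\rm div}\,Y_n/\Delta_n$ from $c$, we reduce (C) to the claim that \emph{$c$ is trivial when all the $s_n$ vanish}. We assume this vanishing in the next two subsections. In particular, $c_K(O)=0$.

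\subsection{Nonvanishing momenta}

Let $W_\xi\subset X$ be the set of points that tend to $O$ under $a_t$. Extend $K$ and $c_K$ to the ambient space. By (N1), $W_\xi$ is open in $X$, and there is a $\kappa>0$ such that
\begin{equation}\label{decay}
|a_tP-O|=O(e^{-\kappa t}),\qquad|\partial^\nu a_t(P)|=O(e^{-\kappa t})\quad(\nu\neq0).
\end{equation}
These bounds hold for each multi-index $\nu$, uniformly on compact subsets of the basin of attraction. They are the standard estimates at a hyperbolic sink. The first derivative solves a linear equation whose matrix tends to a stable one. Higher derivatives solve the same equation, with sources at least quadratic in the lower ones.

It follows that
\begin{equation}\label{phixi}
\phi_\xi(P)=-\int_0^\infty c_K(a_tP)\,dt
\end{equation}
is smooth on $W_\xi$ and satisfies $K\phi_\xi=c_K$. Put $c'_Y=c_Y-Y\phi_\xi$, so that $c'_K=0$. Equations (\ref{cocycle}) and (\ref{comm}) imply
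\begin{equation}\label{weights}
c'_{T_j}(P)=e^{-t}c'_{T_j}(a_tP),\qquad c'_R(P)=c'_R(a_tP),\qquad c'_{S_j}(P)=e^{t}c'_{S_j}(a_tP).
\end{equation}
Letting $t\to\infty$, we get $c'_{T_j}=0$ and $c'_R=c'_R(O)=0$.

To treat $c'_{S_j}$, let $p_\perp$ denote the components orthogonal to $\xi$ of all the spatial momenta. Since $c'_R=0$, the cocycle identity shows that the pair $c'_{S_j}$ transforms as a vector under rotations about $\xi$. In particular, it is odd under $p_\perp\to-p_\perp$, and it has an odd ambient extension near $O$.

The $p_\perp$ directions at $O$ are those tangent to the spheres $\Sigma_n$. The derivatives of $c_{S_j}$ in these directions vanish because $s_n=0$. Those of $S_j\phi_\xi$ vanish because $S_j$ has a double zero along the spheres. Therefore, near $O$,
\[
|c'_{S_j}(P)|\leq{\rm const}\,|p_\perp|\,|P-O| .
\]
The function $Kp_\perp$ is odd as well, and Eq.~(\ref{basis}) gives $Kp_\perp=-p_\perp+O(|p_\perp|\,|P-O|)$. By Eq.~(\ref{decay}) and Gronwall's inequality, $|p_\perp(a_tP)|=O(e^{-t})$.

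The last relation in Eq.~(\ref{weights}) now yields $c'_{S_j}(P)=O(e^{-\kappa t})$ for all large $t$, so $c'_{S_j}=0$. We conclude that
\begin{equation}\label{local}
c_Y=Y\phi_\xi\quad\mbox{on }W_\xi,\mbox{ for every }Y.
\end{equation}

We next compare different directions. By Eq.~(\ref{rot}), $W_{k\xi}=kW_\xi$ and $\phi_{k\xi}(kP)=\phi_\xi(P)$ for every rotation $k$. Hence Eq.~(\ref{local}) holds for all $\xi$. It also shows that $\phi_\xi$ is annihilated by the rotation generators. For $P\in W_\xi$ and $k$ close to the identity, we thus have
\[
\phi_{k\xi}(P)=\phi_\xi(k^{-1}P)=\phi_\xi(P).
\]
So $\phi_\xi(P)$ is locally constant in $\xi$ wherever it is defined.

If no momentum vanishes, (N2) says that $\phi_\xi(P)$ is defined on the sphere of directions minus a finite set, which is connected. The functions $\phi_\xi$ therefore combine into a single function $\phi$. It is smooth and satisfies $c_Y=Y\phi$ on the set where all the momenta are nonzero.

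\subsection{Soft momenta}

We now extend $\phi$ to the points where $m$ momenta vanish, by induction on $m$. Assume that $\phi$ is smooth wherever fewer than $m$ of them vanish, and consider a point where exactly $m$ do.

We describe these $m$ soft particles by their auxiliary momenta $u\in V^m$, and the remaining hard particles by their physical momenta $h$. The point in question is $(0,h_0)$. By (W1), it suffices to bound each derivative of $\phi$ in some neighborhood of it.

Call $\xi$ \emph{admissible} if $h_0$ tends under $a_t$ to $O_h$, the hard part of $O$. By (N2), only finitely many directions are not admissible. If $m=N$, there are no hard variables and every direction is admissible.

The idea is to differentiate only along directions that some admissible boost does not expand. Let $Q$ be a differential operator in $u$ with constant coefficients. The Lorentz group acts on such operators by $Q(\psi\circ\Lambda)=[(\Lambda\cdot Q)\psi]\circ\Lambda$. We claim that every $Q$ is a finite sum of operators of two kinds:
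\begin{itemize}
\item[(i)] Lorentz invariant operators;
\item[(ii)] operators with $a_t\cdot Q=e^{-wt}Q$ for some admissible direction $\xi$ and some integer $w\geq1$.
\end{itemize}

The operators of a given order form a finite dimensional tensor representation, which is completely reducible. So it is enough to consider a nontrivial irreducible component $F$. The boost $K_\xi$ is diagonalizable on $F$, with integer eigenvalues, and it is nonzero and traceless. Hence the sum $F_\xi$ of the eigenspaces contracted by $a_t$ is nonzero.

The space $F_\xi$ is preserved by $K$, by $R$ and by the pair of null rotations that lowers the eigenvalues. These generate the stabilizer of a null direction. Every Lorentz transformation is a rotation times an element of this stabilizer. The span of the spaces $F_{k\xi}=kF_\xi$ is therefore Lorentz invariant, and equals $F$. By continuity, omitting finitely many directions does not change the span. This proves the claim.

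It remains to bound $\partial_h^\nu Q\phi$ for $Q$ of either kind. In case (i) we set $w=0$ and choose any admissible $\xi$. Let $H$ be a compact neighborhood of $h_0$ in the basin of $O_h$, and let $\mathcal E(u)$ be the total auxiliary energy of the soft particles, in some fixed unit.

Take an interior point with $h\in H$ and $\mathcal E(u)<1$. Then $\mathcal E(a_tu)=b_+e^t+b_-e^{-t}$ with $b_\pm>0$. Let $\tau>0$ be the time at which this energy reaches $1$. We have $\mathcal E(a_tu)\leq1$ on $[0,\tau]$, and
\begin{equation}\label{energy}
\int_0^\tau\mathcal E(a_tu)\,dt\leq b_+e^\tau+b_-\leq2 .
\end{equation}
Applying $\partial_h^\nu Q$ to Eq.~(\ref{flow}) with $\tau$ held fixed, we obtain
\begin{equation}\label{soft}
\partial_h^\nu Q\phi(u,h)=e^{-w\tau}\partial_h^\nu\big[(Q\phi)(a_\tau u,a_\tau h)\big]-\int_0^\tau e^{-wt}\,\partial_h^\nu\big[(Qc_K)(a_tu,a_th)\big]\,dt .
\end{equation}

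The point $(a_\tau u,a_\tau h)$ has $\mathcal E=1$, and its hard part lies in the closure of the forward orbit of $H$. It therefore stays in a compact set on which fewer than $m$ momenta vanish. By the induction hypothesis and Eq.~(\ref{decay}), the first term in Eq.~(\ref{soft}) is uniformly bounded.

The integrand is $O(e^{-t})$ if $w\geq1$, and it is $O(e^{-\kappa t})$ if $\nu\neq0$. In both cases the integral is uniformly bounded.

The only case left is that of an invariant $Q$ with $\nu=0$. Since $Q$ commutes with the generators, $\tilde c=Qc$ is a smooth cocycle. Moreover, $\tilde c_Y=Y(Q\phi)$ for $u\neq0$ and $h$ near $O_h$. The integrand now satisfies
\[
|\tilde c_K(a_tu,a_th)|\leq|\tilde c_K(0,O_h)|+{\rm const}\,\big[\mathcal E(a_tu)+e^{-\kappa t}\big].
\]
In view of Eq.~(\ref{energy}), it suffices to prove that $\tilde c_K(0,O_h)=0$. The cocycle identity for $T_1$ and $S_1$ at that point reads
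\begin{equation}\label{last}
-2\tilde c_K(0,O_h)=\sum_{n\ {\rm hard}}\frac{\partial\tilde c_{S_1}}{\partial y_n^1}(0,O_h).
\end{equation}

Let $u_\eta$ be the configuration in which every soft momentum is null, directed along $\xi$ and of energy $\eta>0$. The soft part of $S_1$ vanishes at $u_\eta$. Its hard part has a double zero at $O_h$ along the spheres $\Sigma_n$. Hence $\tilde c_{S_1}=S_1(Q\phi)$ has vanishing derivatives with respect to the $y_n$ at $(u_\eta,O_h)$.

Since $\tilde c$ is smooth at $u=0$, we may let $\eta\to0$. The right-hand side of Eq.~(\ref{last}) is therefore zero. For $m=N$ it is an empty sum. This completes the induction.

We have shown that $\phi$ is smooth on all of $X$. Together with (B), this proves (C). Explicitly, every canonical realization has the form
\begin{equation}\label{final}
J_Y=\left(x^A+\frac{\partial\phi}{\partial P_A}\right)Y_A(P)+\sum_{n=1}^N\frac{s_n}{\Delta_n}\,{\rm div}\,Y_n ,
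\end{equation}
with $\phi$ smooth on $X$ and with uniquely determined real numbers $s_n$.

These numbers have a direct meaning. If particle $n$ has momentum $P_\xi$ and all the other momenta vanish, Eq.~(\ref{final}) gives $J_{K_\xi}=s_n$, whatever the positions are.

They are also the obstruction to the hypothesis of Ref.~\cite{GM}. By Eq.~(\ref{sn}), $\partial J_{S_1}/\partial y_n^1=-2s_n$ at $O$ for every $x$. If some $s_n\neq0$, the transformations generated by $S_1$ fix the momenta $O$ but leave no position fixed. No momentum dependent choice of origin, however irregular, can then be Lorentz invariant.

\section{Examples and Modified Commutators}

\subsection{The theory of Magueijo and Smolin}

For the nondegenerate theories (\ref{family}) there is a simpler representative than the divergence. Set $c_{K_\xi}=\xi\cdot\vec p/E_*$, and $c=0$ for rotations. On $\mathcal D$ this equals $Y\psi(E)$, with $\psi'=1/(E_*\theta)$. It is thus a cocycle, smooth on $\mathcal C$, and its parameter is $s=1$.

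Up to equivalence, the most general canonical realization is therefore obtained by adding $\sum_ns_n\,\xi\cdot\vec p_n/E_{*n}$ to the homogeneous boost generator. For one particle in the theory of Magueijo and Smolin, the result is
\begin{equation}\label{MSgen}
J_{K_\xi}=E\,\xi\cdot\vec x-(1-\lambda E)\,x^0\,\xi\cdot\vec p-\lambda(\vec x\cdot\vec p)\,\xi\cdot\vec p+s\lambda\,\xi\cdot\vec p ,
\end{equation}
with the standard rotation generators. An infinitesimal boost is accompanied by a spatial translation of $-s\lambda\xi$ per unit rapidity.

Below the invariant scale, the last term can be absorbed by measuring time from the origin
\begin{equation}
x^0=\frac{s\lambda}{1-\lambda E}.
\end{equation}
This origin recedes to infinity as $E\to1/\lambda$, whereas the generator (\ref{MSgen}) is polynomial.

The inequivalence is not due to our restriction to transformations that fix the momenta. Critical points of $J_{K_\xi}$ lie over zeros of $K_\xi$, namely over $0$ and $P_{\pm\xi}$. There is one over each of $P_{\pm\xi}$, because the Jacobian of $K_\xi$ is invertible at these points. So $|s|$ is the largest critical value of $J_{K_\xi}$, and no canonical transformation can change it.

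\subsection{Commutators and gravity's rainbow}

By (A), any realization satisfies $c_Y=Y\phi$ below the invariant scale. For one particle, the auxiliary coordinates that transform linearly are then
\begin{equation}\label{q}
q^a=\frac{\partial P_b}{\partial\Pi_a}\left(x^b+\frac{\partial\phi}{\partial P_b}\right).
\end{equation}
The brackets $\{q^a,P_b\}=\partial P_b/\partial\Pi_a$ and $\{x^a,\Pi_b\}=\partial\Pi_b/\partial P_a$ do not involve $\phi$. Neither does the relation between $dq^a$ and $dx^a$ at fixed momentum.

The generalized uncertainty principles and the gravity's rainbow of Ref.~\cite{GM} are therefore common to all canonical realizations. The commutators determine $U$, as shown there. They do not determine the realization at the invariant scale, because they are independent of $s$.

\subsection{Role of the hypotheses}

Nondegeneracy cannot be omitted from (C). Take $N=1$ and $\theta=(1-\lambda E)^r$ with an integer $r\geq2$. For any polynomial $b$ of degree less than $r$, set $c_{K_\xi}=b(E)\,\xi\cdot\vec p$, and $c=0$ for rotations. This is a smooth cocycle on $\mathcal C$, since on $\mathcal D$ it equals $Y\psi$ with $\psi'=b/\theta$.

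If it were equal to $Y\phi$ with $\phi$ smooth on $\mathcal C$, then along the null ray $\vec p=E\xi$ we would have $d\phi/dE=b/\theta$. This is unbounded unless $b=0$. The theory thus has at least $r$ independent parameters.

The exclusion of spacelike momenta cannot be omitted from (A), even for two particles in ordinary special relativity. The following example is in the spirit of that of Guillemin and Sternberg \cite{GS}. If $\Pi_1$ and $\Pi_2$ span a spacelike plane, they orient the orthogonal timelike plane. This selects one of its two future null directions, $\vec n(\Pi_1,\Pi_2)$, in a covariant way.

Let $F$ be a smooth function of the three scalar products, with compact support in the open set where the plane is spacelike. Set $c_{K_\xi}=F\,\xi\cdot\vec n$, and $c=0$ for rotations. This is a smooth cocycle, being an invariant function times the pullback of the cocycle $\xi\cdot\vec p/E_*$ on the celestial sphere.

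When both momenta are purely spatial and orthogonal to $\xi$, the field $K_\xi$ vanishes and $c_{K_\xi}=\pm F$. Different functions $F$ therefore give inequivalent realizations.

\section{Summary and Conclusions}

We have classified the canonical realizations of DSR without assuming an invariant spacetime origin, and for any number of particles. Below the invariant scale, such an origin always exists and depends smoothly on the momenta, including null, collinear and soft ones. The equivalence of the known proposals proved in Ref.~\cite{GM} thus becomes a uniqueness theorem for all canonical realizations.

At the invariant scale of a bounded theory, uniqueness fails. For nondegenerate theories, Eq.~(\ref{final}) gives the complete answer. There is one real constant per particle, which is the value of the boost generator when that particle saturates the scale and the other momenta vanish. Every other term compatible with the Lorentz algebra, including those that couple the particles, can be removed by a regular translation. The previous proposals correspond to $s_n=0$.

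Our analysis is restricted to smooth realizations for spinless particles whose momenta transform independently of one another. For degenerate bounded theories we have obtained only lower bounds on the number of parameters. Whether a particular interacting theory selects nonzero values of the $s_n$ is a dynamical question that we have not addressed.

\end{document}
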